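\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bu}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\mt}{\mathsf{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
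\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{Modular categories and symplectic support varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology ring of a braided finite tensor category carries a Poisson bracket of degree $-2$. We show that for every modular category in characteristic zero with finitely generated cohomology this bracket is symplectic on the regular locus of the cohomology ring. The dimension of the locus is twice the order of vanishing of a polynomial which interpolates the invariants of lens spaces. Both statements follow from an index formula expressing local multiplicities as residues of the Pfaffian of the bracket.
\end{abstract}
\maketitle

\section*{Introduction}

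We prove that a non-degenerate braiding gives a non-degenerate Poisson bracket on cohomology. Let $\cC$ be a modular category, not assumed semisimple, over an algebraically closed field $k$ of characteristic zero and let
\[R=\Ext^\bullet_{\cC}(\bu,\bu),\qquad X=\Spec R^{\ev}\]
be its cohomology ring and its support variety. We say $\cC$ is of \defterm{finite type} if $R$ is finitely generated and all $R$-modules $\Ext^\bullet_{\cC}(V,W)$ are finite. Etingof and Ostrik \cite{EO} conjecture that this always holds. We show that if $\cC$ is of finite type, then $X$ is symplectic wherever $R$ is regular.

\subsection*{Support varieties}

By Dunn--Lurie additivity the derived endomorphisms of the unit of a braided category form an $\E_3$-algebra, so $R$ has a Poisson bracket of degree $-2$. We refer to \cite{SW} for higher structures on this algebra and to \cite{FK} for a bracket of this degree on Gerstenhaber--Schack cohomology.

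Quantum field theory predicts that the bracket is symplectic when $\cC$ is modular. Costello, Creutzig and Gaiotto \cite{CCG} propose to recover the Higgs and Coulomb branches of a three-dimensional theory from the self-extensions of the unit in a braided category. Creutzig, Dimofte, Garner and Geer \cite{CDGG} develop this picture for quantum groups. In such theories the $\E_3$ bracket is the holomorphic symplectic bracket of the branch \cite{BBBDN}. The basic example is the theorem of Ginzburg and Kumar \cite{GK}, which identifies the support variety of a small quantum group with the nilpotent cone.

As far as we know, the evidence for the prediction in the literature comes from examples in which $R$ can be computed. Our proof uses only the axioms. In particular, $\cC$ need not be a Drinfeld center or come from a Hopf algebra.

Write the twist of $\cC$ as $\theta=\theta_s e^N$ with $\theta_s$ semisimple and $N$ nilpotent. Let $\Lambda$ be an integral of the coend of $\cC$ and consider the polynomial
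\[f(t)=e^{tN}(\Lambda)=\sum_j c_jt^j.\]
For sufficiently divisible $n$, its value $f(n)$ is the unnormalized Lyubashenko invariant of the lens space $L(n,1)$. Denote by $X^\circ$ the set of points of $X$, other than the vertex, at which $X$ is smooth and the module $R^{\odd}$ vanishes. The next statement summarizes Theorem \ref{thm:main} and Corollary \ref{cor:global}.

\begin{theorem}
Let $\cC$ be a modular category of finite type.
\begin{enumerate}
\item The Poisson bracket is non-degenerate at every point of $X^\circ$, and the dimension of $X$ at such a point is $2\ord_{t=0}f$.
\item If $R^{\odd}=0$, then $X$ has pure dimension $2\ord_{t=0}f$.
\item If $R$ is reduced, then $X$ is symplectic on a dense open subset. If $R$ is a normal domain with rational singularities, then $X$ has symplectic singularities and finitely many symplectic leaves.
\end{enumerate}
\end{theorem}

This settles the question of non-degeneracy on the regular locus. It falls short of the strongest form of the prediction, that $X$ is always a symplectic singularity. We assume finite generation, and we do not prove that $R$ is reduced or even that $X^\circ$ is non-empty for every non-semisimple $\cC$.

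\subsection*{The index formula}

Let $\cL$ be the coend of $\cC$, a Hopf algebra with a pairing $\omega$. We attach to an even class $x\in R$ a primitive class $\dd x\in\Ext^\bullet(\bu,\cL)$ and use additivity to identify $\{x,y\}$ with $\omega(\dd x,\dd y)$. Modularity says that $\omega$ is non-degenerate on $\cL$. The difficulty is that the classes $\dd x$ span only a small part of $\cL$, on which $\omega$ could a priori degenerate.

To exclude this, we evaluate the cointegral $\lambda$ of $\cL$ on a product of such classes in two ways. Integration by parts against the Gaussian $e^{tN}$ gives
\[\lambda(\dd x_1\cdots\dd x_{2s})=\pm c_s\Pf(\{x_i,x_j\}).\]
On the other hand, for a system of parameters a residue of the left-hand side computes the Euler characteristic of a Koszul complex. This is a multiplicity, so it is positive and the Pfaffian cannot vanish. The precise formula is Theorem \ref{thm:index}. It also holds at singular points and in the presence of odd cohomology.

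Both computations have geometric precedents. The first is a categorical form of the Gaussian integration in Rozansky--Witten theory \cite{RW} and in the {\AA}rhus integral \cite{BGRT}. The second parallels the computation of the local Chern character of a Koszul complex from its Atiyah class \cite{AL}, with the modified trace of \cite{GKP,GR} in place of Grothendieck duality.

\subsection*{Drinfeld centers}

Negron and Plavnik \cite{NP} study how cohomology changes when a finite tensor category $\cA$ is replaced by its Drinfeld center. In Section \ref{sect:centers} we show that the kernel of restriction from the center to $\cA$ is closed under the bracket. Together with the main theorem, this gives a Bernstein inequality between the two Krull dimensions under reducedness and regularity hypotheses.

\subsection*{Notations}

\begin{itemize}
\item A modular category is a finite ribbon category with non-degenerate braiding. See \cite{Sh} for the equivalence of the various forms of this condition.
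\item $\cD$ is the bounded derived category of $\cC$ with its induced ribbon structure. We write $\Hom^i(V,W)=\Hom_{\cD}(V,W[i])$ and use the Koszul sign rule.
\item A complex is perfect if it is quasi-isomorphic to a bounded complex of projectives. Projective objects of $\cC$ are injective and form a tensor ideal \cite{EO}.
\item Elements of $R$ are homogeneous. The symbol $\pm$ denotes a sign whose value plays no role.
\end{itemize}

\section{Modular categories}

\subsection{The coend}

We recall the facts we need from \cite{Ly,KL}. The coend $\cL=\int^{V}V^*\otimes V$ comes with a natural transformation $\rho_V\colon V\to V\otimes\cL$ which is universal among natural transformations $V\to V\otimes T$. Given $\alpha\colon V\to V'\otimes\cL$ and $\beta\colon W\to W'\otimes\cL$, we use the braiding $c$ to define
\[\alpha\diamond\beta=(\id\otimes c_{\cL,W'}\otimes\id)(\alpha\otimes\beta)\colon V\otimes W\to V'\otimes W'\otimes\cL\otimes\cL.\]
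A morphism out of $\cL\otimes\cL$ is determined by its composites with the $\rho_V\diamond\rho_W$. The object $\cL$ is a Hopf algebra with unit $\eta=\rho_{\bu}$. Its coproduct, counit, product and pairing are characterized by
\begin{align}
(\id\otimes\Delta)\rho_V&=(\rho_V\otimes\id)\rho_V, & (\id\otimes\epsilon)\rho_V&=\id_V,\label{eq:coaction}\\
(\id\otimes\mu)(\rho_V\diamond\rho_W)&=\rho_{V\otimes W}, & (\id\otimes\omega)(\rho_V\diamond\rho_W)&=c_{W,V}c_{V,W}.\label{eq:product}
\end{align}
Conventions for $\omega$ in the literature differ by applying the antipode $S$ or its inverse to one argument, which affects nothing below. Applying $\rho$ degreewise, we extend these formulas to $\cD$.

Since $\cC$ is modular, $\omega$ is non-degenerate and $\cL$ has a non-zero two-sided integral $\Lambda\colon\bu\to\cL$. The morphism
\[\lambda=\omega(\id\otimes\Lambda)\colon\cL\to\bu\]
is then a non-zero two-sided cointegral; see \cite[Theorem 6.11]{Ly} and \cite[Section 5.2]{KL}. In particular,
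\[\mu(\id\otimes\Lambda)=\Lambda\epsilon,\qquad(\id\otimes\lambda)\Delta=\eta\lambda.\]

The product $\mu$ makes $\Hom^\bullet(\bu,\cL)$ an algebra, and convolution makes
\[\cH=\Hom^\bullet(\cL,\bu)\]
an algebra. An element $\phi\in\cH$ defines a graded natural endomorphism $\phi_V=(\id\otimes\phi)\rho_V$ of the identity functor of $\cD$. This identifies $\cH^0$ with the finite-dimensional commutative algebra $\End(\id_{\cC})$. For $\alpha\in\cH^0$ the naturality of $\rho$ gives $(\alpha\otimes\id)\Delta=(\id\otimes\alpha)\Delta$. We denote this endomorphism of $\cL$ by $T_\alpha$. It follows that $\cH^0$ is central in $\cH$.

The twist is an element $\theta\in\cH^0$, and the axioms of a ribbon category read
\begin{equation}
\theta\circ\mu=\omega\circ(T_\theta\otimes T_\theta),\qquad\theta\circ S=\theta.
\label{eq:ribbon}
\end{equation}
There is a unique factorization $\theta=\theta_se^N$ in $\cH^0$ in which $\theta_s$ is a linear combination of idempotents and $N$ is nilpotent.

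\begin{defn}
The \defterm{Gauss polynomial} of $\cC$ is
\[f(t)=e^{tN}\circ\Lambda=\sum_jc_jt^j\in k[t].\]
\end{defn}

\begin{remark}
By \cite{Et} the element $\theta_s$ has finite order. If $n$ is a multiple of this order, then $f(n)=\theta^n\circ\Lambda$ is the invariant of the surgery presentation of $L(n,1)$ by an $n$-framed unknot. We will not use this interpretation.
\end{remark}

\subsection{Traces}

Let $\cI$ be a class of objects in a graded ribbon category which is closed under isomorphisms and under tensoring with arbitrary objects.

\begin{defn}
A \defterm{trace of degree $r$} on $\cI$ is a collection of linear maps $\tau_V\colon\End^r(V)\to k$ for $V\in\cI$. It is required to be invariant under conjugation by isomorphisms and compatible with partial traces: $\tau_{V\otimes U}$ and $\tau_{U\otimes V}$ are the composites of $\tau_V$ with the right and the left partial trace over $U$.
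\end{defn}

The projective objects of $\cC$ carry a trace $\mt$, the modified trace, which is unique up to a scalar. It satisfies $\mt(\alpha\beta)=\mt(\beta\alpha)$, and the resulting pairings between $\Hom(P,P')$ and $\Hom(P',P)$ are non-degenerate \cite{GKP,GR}. In a ribbon category, compatibility with one of the two partial traces implies compatibility with the other.

For an endomorphism $\phi$ of a bounded complex $F$ of projectives we set
\[\mt_F(\phi)=\sum_i(-1)^i\mt_{F^i}(\phi^i).\]
By cyclicity this depends only on the homotopy class of $\phi$. We obtain a graded cyclic trace of degree $0$ on the perfect objects of $\cD$.

\begin{lm}
After rescaling $\mt$, for every perfect complex $F$ we have
\[\mt_F(\lambda_F)=\sum_i(-1)^i\dim\Hom^i(\bu,F).\]
\label{lm:euler}
\end{lm}
\begin{proof}
For $V\in\cC$ the cointegral property and \eqref{eq:coaction} give $\rho_V\lambda_V=\lambda_V\otimes\eta$. So the coaction on the image of $\lambda_V$ is trivial. By \eqref{eq:product} this image has trivial double braiding with every object, and by modularity it is a sum of copies of $\bu$.

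Hence $\lambda_P=0$ for every indecomposable projective $P$ other than the projective cover $P_{\bu}$ of the unit. A natural endomorphism is determined by its values on projectives and $\lambda\neq0$, so the image of $\lambda_{P_{\bu}}$ is a single copy of $\bu$. In particular, $P_{\bu}$ is also the injective hull of $\bu$. The element $\lambda_{P_{\bu}}$ is annihilated by the radical of the local algebra $\End(P_{\bu})$, so its trace is non-zero by the non-degeneracy of $\mt$.

Normalize this trace to be $1$. Then $\mt_P(\lambda_P)=\dim\Hom(\bu,P)$ for every projective $P$. As projectives are injective, the claim follows by taking alternating sums.
\end{proof}

We fix this normalization. The following lemma will eliminate all but one term of the index formula.

\begin{lm}
Let $\tau$ be a trace on a class $\cI$ in $\cD$ or in a localization of $\cD$. Suppose $U\otimes M\in\cI$ and $M^*\cong M[j]$ with $j$ odd. Then $\tau_{U\otimes M}(\phi\otimes\id_M)=0$ for every endomorphism $\phi$ of $U$ of the appropriate degree.
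\label{lm:reversal}
\end{lm}
\begin{proof}
Let $\psi$ be the composite $M\otimes M^*\to\bu\to M\otimes M^*$ of evaluation and coevaluation. Its right partial trace is $\id_M$ and its left partial trace is $\id_{M^*}$. Using partial traces and conjugation by the braiding, we get
\begin{align*}
\tau_{U\otimes M}(\phi\otimes\id)&=\tau_{U\otimes M\otimes M^*}(\phi\otimes\psi)=\tau_{M\otimes M^*\otimes U}(\psi\otimes\phi)\\
&=\tau_{M^*\otimes U}(\id\otimes\phi)=\tau_{U\otimes M^*}(\phi\otimes\id).
\end{align*}
We have $M^*\cong M\otimes\bu[j]$ and $\bu[j]$ has dimension $-1$. So the last term is also the negative of the first.
\end{proof}

\section{The Poisson bracket}

Finite generation is not used in this section.

\subsection{Primitive classes}

A class $a\in\Hom^\bullet(\bu,\cL)$ is \defterm{primitive} if $\Delta a=a\otimes\eta+\eta\otimes a$. Such a class satisfies $\epsilon a=0$ and $Sa=-a$.

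Put $\bar\rho_V=\rho_V-\id_V\otimes\eta$. This transformation vanishes on $\bu$, so by naturality
\begin{equation}
(x\otimes\id)\bar\rho_V=0\quad\text{for every chain map }x\colon V\to\bu[n].
\label{eq:kill}
\end{equation}
Choose a projective resolution $\varepsilon\colon P\to\bu$ and let $P'$ be the kernel of $\varepsilon$. For every object $T$ the complex of morphisms from $P$ to $P'\otimes T$ is acyclic. By \eqref{eq:kill} the map $\bar\rho_P$ lands in $P'\otimes\cL$. So it admits a null-homotopy
\[h\colon P\to P'\otimes\cL,\]
which is unique up to a boundary.

\begin{defn}
Let $x\in R^n$ be an even class represented by a chain map $x\colon P\to\bu[n]$. We define
\[\dd x=(x\otimes\id)h\in\Hom^{n-1}(\bu,\cL).\]
\end{defn}

This is a cocycle by \eqref{eq:kill}, and its class does not depend on the choices.

\begin{lm}
The class $\dd x$ is primitive.
\end{lm}
\begin{proof}
Let $\bar\Delta=\Delta-\id\otimes\eta-\eta\otimes\id$. Equation \eqref{eq:coaction} says that $(\id\otimes\bar\Delta)\bar\rho=(\bar\rho\otimes\id)\bar\rho$. Hence
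\[(\id\otimes\bar\Delta)h-(\bar\rho_P\otimes\id)h\colon P\to P'\otimes\cL\otimes\cL\]
is a cycle, and so a boundary. Composing with $x$ kills the second term by \eqref{eq:kill}. Thus $\bar\Delta\,\dd x$ is a boundary.
\end{proof}

\subsection{Comparison with the $\E_3$ bracket}

The tensor product of $\cC$ is exact, so the derived $\infty$-category of $\cC$ is $\E_2$-monoidal. The generator of $\pi_1(\E_2(2))$ acts on the tensor product by the double braiding. The derived endomorphisms of $\bu$ form an $\E_2$-algebra in associative algebras, which by \cite[Theorem 5.1.2.2]{HA} is an $\E_3$-algebra. The fundamental class of $\E_3(2)\simeq S^2$ defines the Poisson bracket on $R$.

\begin{prop}
For a suitable orientation of $S^2$ and all even classes $x,y\in R$ we have
\[\{x,y\}=\omega(\dd x\otimes\dd y).\]
\label{prop:bracket}
\end{prop}
\begin{proof}
Let $m$ and $n$ be the degrees of $x$ and $y$. A point $\gamma$ of $\E_2(2)\simeq S^1$ defines a tensor product $\otimes_\gamma$. Applying it to the arrows $x$ and $y$ gives a commutative square whose boundary does not depend on $\gamma$, that is, a homotopy between $xy$ and $yx$. Under additivity the two products are the poles of $\E_3(2)$ and these homotopies are the meridians. So the bracket is the class of the loop of fillers obtained as $\gamma$ goes around the circle.

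Represent $x$ by the span $\bu\xleftarrow{\varepsilon}P\xrightarrow{x}\bu[m]$, and similarly $y$. The square is represented by the tensor product of the two spans, a $3\times3$ diagram with center $P\otimes P$. Let $B$ be the homotopy limit of its eight outer terms. This is the fiber of the map from the sum of the four sides to the sum of the four corners. It is equivalent to the fiber of $xy-yx\colon\bu\to\bu[m+n]$, and fillers are sections of $B\to\bu$. Our filler is the span $\bu\xleftarrow{\sim}P\otimes P\xrightarrow{s}B$.

Going around the circle acts on the diagram by the double braiding. This is the identity on the outer terms, since each of them has a shift of $\bu$ as a factor. On the center it is
\[\id+(\id\otimes\omega)(\bar\rho_P\diamond\bar\rho_P)\]
by \eqref{eq:product}. The map $H=(\id\otimes\omega)(h\diamond\bar\rho_P)$ is a homotopy over $\bu$ between this automorphism and the identity. The loop of sections is therefore the cycle $sH$.

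By \eqref{eq:kill} and the choice of $h$, the only non-zero component of $sH$ lies in the side $\bu[m]\otimes P$, where it equals $(\id\otimes\omega)(\dd x\diamond\bar\rho_P)$. Within that side it is, up to sign, the boundary of $(\id\otimes\omega)(\dd x\diamond h)$. Hence in $B$ it is cohomologous, up to sign, to the image of the latter map in the two adjacent corners. This image is zero in $\bu[m]\otimes\bu$ and equals $\omega(\dd x\otimes\dd y)$ in $\bu[m]\otimes\bu[n]$. Since $m$ and $n$ are even, the sign does not depend on them.
\end{proof}

\subsection{Gaussian integrals}

For $a\in\Hom^\bullet(\bu,\cL)$ let $\xi_a=\omega(a\otimes\id)\in\cH$. The hexagon axioms make $\omega$ multiplicative in each argument. The braidings occurring in these identities act trivially on morphisms from or to the unit, so
\begin{equation}
\xi_{ab}=\pm\xi_a\xi_b.
\label{eq:xi}
\end{equation}
If $a$ is an odd primitive class, we define an operator on $\cH$ by
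\[D_a\phi=(-1)^{|\phi|}\phi\circ\mu\circ(a\otimes\id).\]
Finally, write $\langle\phi\rangle=\phi\circ\Lambda\in R$ for $\phi\in\cH$.

\begin{lm}
Let $a$ and $b$ be odd primitive classes.
\begin{enumerate}
\item $D_a$ is an odd derivation of $\cH$ and $\langle D_a\phi\rangle=0$ for every $\phi$.
\item $D_a\xi_b=-\omega(b\otimes a)\,\epsilon$.
\item $D_aN=\xi_a$.
\end{enumerate}
\label{lm:derivation}
\end{lm}
\begin{proof}
Let $\ell_a=\mu(a\otimes\id)$. As $a$ is primitive, the bialgebra axiom gives
\[\Delta\ell_a=(\ell_a\otimes\id+\id\otimes\ell_a)\Delta,\]
so $D_a$ is a derivation of the convolution product. Moreover, $\ell_a\Lambda=\Lambda\epsilon a=0$. This proves (1).

As $b$ is primitive, multiplicativity of $\omega$ in its second argument gives $\xi_b\circ\mu=\xi_b\otimes\epsilon+\epsilon\otimes\xi_b$. Precomposing with $a\otimes\id$ and using $\epsilon a=0$ proves (2).

From $\theta\circ S=\theta$ and $Sa=-a$ we get $\theta\circ a=0$, and hence $T_\theta a=a$. The first equation of \eqref{eq:ribbon} now gives $D_a\theta=\xi_a\theta$. A derivation annihilates central idempotents, so $D_a\theta_s=0$. Since $N$ is central, we also have $D_a\theta=(D_aN)\theta$. Cancelling $\theta$ proves (3).
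\end{proof}

For even classes $x_1,\dots,x_{2s}$ we denote by $\Pf(x_1,\dots,x_{2s})$ the Pfaffian of the skew-symmetric matrix $(\{x_i,x_j\})$.

\begin{prop}
Let $x_1,\dots,x_m\in R$ be even classes. If $m$ is odd, then $\lambda(\dd x_1\cdots\dd x_m)=0$. If $m=2s$, then
\[\lambda(\dd x_1\cdots\dd x_m)=\pm c_s\Pf(x_1,\dots,x_m),\]
and $c_j\Pf(x_1,\dots,x_m)=0$ for all $j<s$.
\label{prop:wick}
\end{prop}
\begin{proof}
Write $\xi_i$ and $D_i$ for $\xi_{\dd x_i}$ and $D_{\dd x_i}$. By Proposition \ref{prop:bracket} and Lemma \ref{lm:derivation} we have
\[D_i\xi_j=\{x_i,x_j\}\epsilon,\qquad D_ie^{tN}=t\xi_ie^{tN}=te^{tN}\xi_i.\]
Expanding the identity $\langle D_1(e^{tN}\xi_2\cdots\xi_m)\rangle=0$ we obtain
\[t\langle e^{tN}\xi_1\cdots\xi_m\rangle=-\sum_{j=2}^m(-1)^j\{x_1,x_j\}\langle e^{tN}\xi_2\cdots\widehat{\xi_j}\cdots\xi_m\rangle\]
in $R[t]$. The right-hand side has the form of the expansion of a Pfaffian along its first row. By induction the polynomial $G(t)=\langle e^{tN}\xi_1\cdots\xi_m\rangle$ vanishes for odd $m$, while for $m=2s$ it satisfies
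\[t^sG(t)=(-1)^s\Pf(x_1,\dots,x_m)f(t).\]
By \eqref{eq:xi} and the definition of $\lambda$ we have $G(0)=\pm\lambda(\dd x_1\cdots\dd x_m)$. It remains to compare the coefficients of $t^j$ for $j\leq s$.
\end{proof}

\section{Non-degeneracy}

From now on $\cC$ is of finite type.

\subsection{Koszul objects}

For an even class $x\in R^n$ we define $M_x\in\cD$ by the triangle
\[\bu[-n]\xrightarrow{x}\bu\xrightarrow{i_x}M_x\xrightarrow{\pi_x}\bu[1-n].\]
Let $\partial_x=i_x\pi_x\in\End^{1-n}(M_x)$. We have $x\partial_x=0$ and $x^2\,\id_{M_x}=0$. The dual of $x$ is $\pm x$, so dualizing the triangle gives $M_x^*\cong M_x[n-1]$. Thus Lemma \ref{lm:reversal} applies to $M_x$.

\begin{lm}
In $\cD$ we have $\rho_{M_x}=\id\otimes\eta\pm\partial_x\otimes\dd x$.
\label{lm:cone}
\end{lm}
\begin{proof}
Represent $M_x$ by the mapping cone of $x\colon P[-n]\to\bu$. The map $\bar\rho_{M_x}$ is given by $\bar\rho_P$ on the summand $P[1-n]$ and by zero on the summand $\bu$. Extend $h$ by zero to the cone and subtract its boundary. What remains is the component $\pm(x\otimes\id)h$ from $P[1-n]$ to $\bu\otimes\cL$. It represents $\pm(i_x\otimes\id)\circ\dd x\circ\pi_x=\pm\partial_x\otimes\dd x$.
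\end{proof}

For a sequence $y=(y_1,\dots,y_r)$ of even classes let
\[K_y=M_{y_1}\otimes\dots\otimes M_{y_r}.\]
For $I\subset\{1,\dots,r\}$ let $\partial_I$ be the endomorphism of $K_y$ which is $\partial_{y_i}$ on the factors with $i\in I$ and the identity on the others. Let $\dd y_I$ be the ordered product of the $\dd y_i$ with $i\in I$. When $I$ is the whole set we write $\partial_y$ for $\partial_I$. By Lemma \ref{lm:cone}, equation \eqref{eq:product} and the naturality of the braiding,
\begin{equation}
\rho_{K_y}=\sum_I\pm\partial_I\otimes\dd y_I.
\label{eq:koszul}
\end{equation}

\subsection{Residues}

A \defterm{ray} is a homogeneous prime $\p\subset R^{\ev}$ with $\dim R^{\ev}/\p=1$. Every closed point of $X$ other than the vertex lies on a unique ray. Fix a ray $\p$. A subscript $\p$ will denote localization at the homogeneous elements outside $\p$. The graded residue field of $R^{\ev}_{\p}$ is $k[u^{\pm1}]$, where $u$ has some positive even degree $g$.

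Let $\cD_{\p}$ be the ribbon category with the objects of $\cD$ and the morphisms $\Hom^\bullet(V,W)_{\p}$. Let $\cJ$ be the class of objects of $\cD$ whose identity is annihilated by a power of $\p$. Let $\cJ_{\p}$ be the class of objects of $\cD_{\p}$ which are isomorphic in $\cD_{\p}$ to an object of $\cJ$. Both classes are closed under tensoring with arbitrary objects.

Suppose $W\in\cJ$ and let $z\notin\p$ be an even class of positive degree. For every simple $V$ the finite $R^{\ev}$-module $\Hom^\bullet(W\otimes M_z,V)$ is annihilated by a power of $\p+(z)$, so it is finite-dimensional. The minimal projective resolution of $W\otimes M_z$ is therefore bounded, so this complex is perfect.

\begin{prop}
The formula
\[\Res_W(\phi/z)=\mt_{W\otimes M_z}(\phi\otimes\partial_z),\qquad W\in\cJ,\quad\phi\in\End^{|z|-1}(W),\]
defines a trace of degree $-1$ on $\cJ_{\p}$.
\end{prop}
\begin{proof}
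Let $w\notin\p$ be an even class. There is a morphism of cones $\alpha\colon M_{zw}\to M_z$ with $\alpha i_{zw}=i_z$ and $\pi_z\alpha=w\pi_{zw}$. By the cyclicity of $\mt$,
\[\mt(\phi\otimes i_z\pi_z)=\mt(\phi\otimes\alpha i_{zw}\pi_z)=\mt(\phi\otimes i_{zw}\pi_z\alpha)=\mt(w\phi\otimes\partial_{zw}).\]
So the formula depends only on the fraction $\phi/z$ and defines a linear functional on $\End^{-1}(W)_{\p}$.

After clearing denominators, the cyclicity of $\mt$ shows that $\Res$ is invariant under conjugation by isomorphisms of $\cD_{\p}$. Hence it extends to $\cJ_{\p}$. Compatibility with left partial traces is inherited from $\mt$. For right partial traces, first move $M_z$ to the left of $W$ using the braiding.
\end{proof}

Let $m$ be the dimension of $X$ at the non-zero points of the ray, so that $\p$ has height $m-1$. A \defterm{system of parameters at $\p$} is a sequence $y_1,\dots,y_{m-1}\in\p$ such that $\p$ is a minimal prime over the ideal $(y)$.

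The support of an object $V\in\cC$ is the support of the $R^{\ev}$-module $\Ext^\bullet(V,V)$. We use the connectedness theorem of Bergh, Plavnik and Witherspoon \cite{BPW}. It states that if the support of $V$ is a union of two closed cones meeting only at the vertex, then $V$ is a direct sum of two objects having these cones as supports.

\begin{lm}
If $y$ is a system of parameters at $\p$, then $K_y\in\cJ_{\p}$.
\label{lm:isolate}
\end{lm}
\begin{proof}
Truncating a projective resolution of $K_y$, we find an object $V\in\cC$ and a morphism $K_y\to V[r]$ with perfect cone. It becomes an isomorphism after localizing at any homogeneous prime other than the vertex. So the support of $V$ lies in the zero locus of $y$.

The ray is an irreducible component of this locus, and the other components meet it only at the vertex. Hence $V=V_1\oplus V_2$, where $V_1\in\cJ$ and $V_2$ is zero in $\cD_{\p}$.
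\end{proof}

\subsection{The index formula}

For a system of parameters $y$ at $\p$ define
\[\chi_{\p}(y)=e(y;R^{\ev}_{\p})-e(y;R^{\odd}_{\p}),\]
where $e(y;-)$ is the Hilbert--Samuel multiplicity in dimension $m-1$.

\begin{thm}
Let $y$ be a system of parameters at a ray $\p$ and $z\notin\p$ an even class of positive degree. If $m$ is odd, then $\chi_{\p}(y)=0$. If $m=2s$, then
\[\frac{|z|}{g}\,\chi_{\p}(y)=\pm c_s\Res_{K_y}\left(\frac{\Pf(y_1,\dots,y_{m-1},z)}{z}\,\partial_y\right).\]
\label{thm:index}
\end{thm}
\begin{proof}
By Lemma \ref{lm:isolate} we can choose $W\in\cJ$ which is isomorphic to $K_y$ in $\cD_{\p}$. We compute
\[\chi=\sum_i(-1)^i\dim\Hom^i(\bu,W\otimes M_z)\]
in two ways.

Let $H=\Hom^\bullet(\bu,W)$. This finite module is annihilated by a power of $\p$. So in large degrees multiplication by $z$ is bijective and $H\to H_{\p}$ is an isomorphism. The long exact sequence of $M_z$ gives
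\[\chi=\sum_i(-1)^i\left(\dim H^i-\dim H^{i-|z|}\right).\]
This telescopes to the alternating sum of $\dim H^i_{\p}$ over $|z|$ consecutive degrees. It is thus $|z|/g$ times the difference of the lengths of $H^{\ev}_{\p}$ and $H^{\odd}_{\p}$.

We have $H_{\p}\cong\Hom^\bullet(\bu,K_y)_{\p}$. Filtering the tensor product of cones gives a finite spectral sequence which converges to this module and whose first page is the Koszul complex of $y$ on $R_{\p}$. The Koszul homology has finite length and the subsequent differentials are odd. So the difference of lengths equals the Euler characteristic of the Koszul complex, in which $R^{\odd}_{\p}$ counts with a minus sign. By Serre's formula \cite[Chapter IV]{Se} this is $\chi_{\p}(y)$. Hence
\[\chi=\frac{|z|}{g}\chi_{\p}(y).\]

For the second computation let $\lambda'=\lambda\circ\mu\circ(\id\otimes\dd z)\in\cH$. By Lemma \ref{lm:cone} and \eqref{eq:product},
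\[\lambda_{W\otimes M_z}=\lambda_W\otimes\id\pm\lambda'_W\otimes\partial_z.\]
Apply $\mt$. The left-hand side gives $\chi$ by Lemma \ref{lm:euler}, and the first term on the right gives zero by Lemma \ref{lm:reversal}. Since $\lambda'$ is natural with respect to the morphisms of $\cD_{\p}$, we get
\[\chi=\pm\Res_W(\lambda'_W/z)=\pm\Res_{K_y}(\lambda'_{K_y}/z).\]
By \eqref{eq:koszul} we have
\[\lambda'_{K_y}=\sum_I\pm\lambda(\dd y_I\,\dd z)\,\partial_I.\]
Suppose $j\notin I$. After moving the factor $M_{y_j}$ to the right using the braiding, the term indexed by $I$ takes the form $\phi\otimes\id_{M_{y_j}}$. Lemma \ref{lm:reversal}, now applied to $\Res$, shows that it contributes zero. Therefore
\[\chi=\pm\Res_{K_y}\left(\frac{\lambda(\dd y_1\cdots\dd y_{m-1}\,\dd z)}{z}\,\partial_y\right),\]
and the claim follows from Proposition \ref{prop:wick}.
\end{proof}

\begin{thm}
Let $\cC$ be a modular category of finite type and $\p$ a ray with $R^{\odd}_{\p}=0$. Then $f\neq0$ and $m=2\ord_{t=0}f$. For all $y$ and $z$ as above,
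\[\Pf(y_1,\dots,y_{m-1},z)\notin(y)R_{\p}.\]
In particular, the Poisson bracket is non-degenerate at every point of $X^\circ$.
\label{thm:main}
\end{thm}
\begin{proof}
Here $\chi_{\p}(y)$ is the multiplicity of a parameter ideal of a local ring, so it is positive. By Theorem \ref{thm:index} we have $m=2s$ and $c_s\neq0$, and the endomorphism $\Pf(y,z)\,\partial_y$ is non-zero in $\cD_{\p}$. Every $y_i$ annihilates $\partial_y$, so $\Pf(y,z)\notin(y)R_{\p}$. In particular the Pfaffian is non-zero, and Proposition \ref{prop:wick} gives $c_j=0$ for $j<s$. Thus $s=\ord_{t=0}f$.

Now take a closed point of $X^\circ$ and let $\p$ be the ray through it. The smooth locus and the support of $R^{\odd}$ are invariant under scaling. So $R_{\p}$ is a regular graded local ring concentrated in even degrees, and we may choose $y$ to generate $\p R_{\p}$. Then the homogeneous function $\Pf(y,z)$ does not lie in $\p$, so it does not vanish at our point. The Poisson bivector therefore has rank $m$ there, which is the dimension of the tangent space.
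\end{proof}

\begin{cor}
Let $\cC$ be a modular category of finite type with $R^{\odd}=0$ and put $d=\ord_{t=0}f$.
\begin{enumerate}
\item $X$ has pure dimension $2d$, and $N^d\neq0$.
\item The smooth locus of $X$ is symplectic. It is dense if $R$ is reduced.
\item Suppose $R$ is a normal domain. If $X$ has rational singularities, or if its singular locus has codimension at least $4$, then $X$ has symplectic singularities in the sense of \cite{Be} and finitely many symplectic leaves.
\end{enumerate}
The hypothesis $R^{\odd}=0$ holds automatically if $R$ is reduced.
\label{cor:global}
\end{cor}
\begin{proof}
Odd classes square to zero, which proves the last assertion. If $X$ has dimension zero, then $\bu$ is perfect. Since projectives are injective, $\bu$ is then projective and $\cC$ is semisimple. In this case $R=k$, and $f(0)=\epsilon\Lambda=\lambda\eta$ is non-zero by Lemma \ref{lm:euler}. So all the statements hold with $d=0$.

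Otherwise every irreducible component of $X$ contains a ray which lies in no other component. Part (1) then follows from Theorem \ref{thm:main} and the formula $c_d=\langle N^d\rangle/d!$. The same theorem gives (2) away from the vertex. If the vertex is a smooth point, the bracket is non-degenerate there too: its degeneracy locus is cut out by a single Pfaffian, and $\dim X\geq2$.

For (3) we need the symplectic form to extend to a resolution. By (2) the canonical class of $X$ is trivial, so rational singularities are Gorenstein. A variety with rational Gorenstein singularities and a symplectic smooth locus has symplectic singularities \cite{Na}. If instead the singular locus has codimension at least $4$, every $2$-form on the smooth locus extends to a resolution \cite{Fl}. Finally, a variety with symplectic singularities has finitely many symplectic leaves \cite{Ka}.
\end{proof}

\begin{example}
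For the small quantum group of $\mathfrak{sl}_2$ at a root of unity of odd order, $X$ is the two-dimensional nilpotent cone \cite{GK}, so $f$ has a simple zero at the origin. This agrees with the theorem of Chen, Kuppum and Srinivasan \cite{CKS} that the Hennings invariant of a rational homology sphere is the order of its first homology times its Witten--Reshetikhin--Turaev invariant.
\end{example}

\begin{remark}
Neither modularity nor characteristic zero can be dropped. Let $V$ be a vector space of dimension at least $2$. Supermodules over the exterior algebra of $V$ form a symmetric category whose support variety is $V/\{\pm1\}$ with the zero bracket. In characteristic $2$ the Drinfeld center of the category of $\mathbb{Z}/2$-graded vector spaces is modular, and its cohomology is a polynomial ring in one variable.
\end{remark}

\subsection{Drinfeld centers}
\label{sect:centers}

Suppose the modular category $\cC$ is the Drinfeld center of a finite tensor category $\cA$ and let $F\colon\cC\to\cA$ be the forgetful functor. It induces a homomorphism $R\to R_{\cA}=\Ext^\bullet_{\cA}(\bu,\bu)$. If $F^R$ is the right adjoint of $F$, then $R_{\cA}\cong\Ext^\bullet_{\cC}(\bu,F^R\bu)$, so $R_{\cA}$ is a finite $R$-module. Let $Y\subset X$ be its support.

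\begin{prop}
The kernel of $R^{\ev}\to R_{\cA}$ is closed under the Poisson bracket.
\label{prop:coisotropic}
\end{prop}
\begin{proof}
Let $x$ and $y$ lie in the kernel. By Lemma \ref{lm:cone}, Proposition \ref{prop:bracket} and \eqref{eq:product}, the double braiding on $M_x\otimes M_y$ is
\[\id\pm\{x,y\}\,\partial_x\otimes\partial_y.\]
After applying $F$, the triangles defining $M_x$ and $M_y$ split, so $FM_x$ and $FM_y$ are sums of shifts of $\bu$. A half-braiding is natural with respect to all morphisms of the derived category of $\cA$. Under these splittings both braidings therefore become the flip of graded vector spaces, and their composite is the identity.

Thus $F(\{x,y\})\,F\partial_x\otimes F\partial_y=0$. The morphisms $Fi_x$ and $Fi_y$ are split injective, and $F\pi_x$ and $F\pi_y$ are split surjective. Hence $F(\{x,y\})=0$.
\end{proof}

\begin{cor}
Suppose $R_{\cA}^{\ev}$ is reduced. Then $Y\cap X^\circ$ is coisotropic in the symplectic variety $X^\circ$. If this intersection is non-empty and $R^{\odd}=0$, the Krull dimensions satisfy
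\[\dim R\leq2\dim R_{\cA}^{\ev}.\]
\end{cor}
\begin{proof}
The kernel in Proposition \ref{prop:coisotropic} is the radical ideal of $Y$, which gives the first claim. By Theorem \ref{thm:main} a non-empty coisotropic subvariety of $X^\circ$ has dimension at least $\ord_{t=0}f$. This number is half of $\dim R$ by Corollary \ref{cor:global}. Finally, $\dim Y=\dim R_{\cA}^{\ev}$ because $R_{\cA}$ is finite over $R$.
\end{proof}

\begin{thebibliography}{BBBDN}

\bibitem[AL]{AL} B. Ang\'eniol and M. Lejeune-Jalabert, \emph{Calcul diff\'erentiel et classes caract\'eristiques en g\'eom\'etrie alg\'ebrique}, Travaux en Cours 38, Hermann, 1989.

\bibitem[BGRT]{BGRT} D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. Thurston, \emph{The {\AA}rhus integral of rational homology 3-spheres I}, Selecta Math. 8 (2002).

\bibitem[Be]{Be} A. Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000).

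\bibitem[BBBDN]{BBBDN} C. Beem, D. Ben-Zvi, M. Bullimore, T. Dimofte and A. Neitzke, \emph{Secondary products in supersymmetric field theory}, Ann. Henri Poincar\'e 21 (2020).

\bibitem[BPW]{BPW} P. A. Bergh, J. Y. Plavnik and S. Witherspoon, \emph{Support varieties for finite tensor categories: complexity, realization, and connectedness}, J. Pure Appl. Algebra 225 (2021).

\bibitem[CKS]{CKS} Q. Chen, S. Kuppum and P. Srinivasan, \emph{On the relation between the WRT invariant and the Hennings invariant}, arXiv:0709.2318.

\bibitem[CCG]{CCG} K. Costello, T. Creutzig and D. Gaiotto, \emph{Higgs and Coulomb branches from vertex operator algebras}, arXiv:1811.03958.

\bibitem[CDGG]{CDGG} T. Creutzig, T. Dimofte, N. Garner and N. Geer, \emph{A QFT for non-semisimple TQFT}, arXiv:2112.01559.

\bibitem[Et]{Et} P. Etingof, \emph{On Vafa's theorem for tensor categories}, Math. Res. Lett. 9 (2002).

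\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).

\bibitem[FK]{FK} D. Fiorenza and N. Kowalzig, \emph{Cyclic Gerstenhaber--Schack cohomology}, arXiv:1812.10447.

\bibitem[Fl]{Fl} H. Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. 94 (1988).

\bibitem[GR]{GR} A. M. Gainutdinov and I. Runkel, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. 156 (2020).

\bibitem[GKP]{GKP} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{Generalized trace and modified dimension functions on ribbon categories}, Selecta Math. 17 (2011).

\bibitem[GK]{GK} V. Ginzburg and S. Kumar, \emph{Cohomology of quantum groups at roots of unity}, Duke Math. J. 69 (1993).

\bibitem[Ka]{Ka} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

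\bibitem[KL]{KL} T. Kerler and V. Lyubashenko, \emph{Non-semisimple topological quantum field theories for 3-manifolds with corners}, Lecture Notes in Math. 1765, Springer, 2001.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Ly]{Ly} V. Lyubashenko, \emph{Modular transformations for tensor categories}, J. Pure Appl. Algebra 98 (1995).

\bibitem[Na]{Na} Y. Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001).

\bibitem[NP]{NP} C. Negron and J. Y. Plavnik, \emph{Cohomology of finite tensor categories: duality and Drinfeld centers}, arXiv:1807.08854.

\bibitem[RW]{RW} L. Rozansky and E. Witten, \emph{Hyper-K\"ahler geometry and invariants of three-manifolds}, Selecta Math. 3 (1997).

\bibitem[SW]{SW} C. Schweigert and L. Woike, \emph{Homotopy invariants of braided commutative algebras and the Deligne conjecture for finite tensor categories}, arXiv:2204.09018.

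\bibitem[Se]{Se} J.-P. Serre, \emph{Local Algebra}, Springer, 2000.

\bibitem[Sh]{Sh} K. Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019).

\end{thebibliography}

\end{document}
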